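\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\pair}[2]{\langle #1\,,\,#2\rangle}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}

\title{The scattering phase of a magnetic edge state determines the edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Between the two lowest Landau levels, a deformation of the boundary of a planar
domain acts on the edge state through a phase. We show that at any fixed
magnetic field this phase, known on an arbitrarily short energy interval,
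determines the scattering matrix of all edge channels at all energies, up to
transposition and channel phases. If the boundary is a local deformation of a
line, or bends away from the domain, the phase determines the domain up to
congruence. No smallness, symmetry or analyticity of the boundary is assumed.
\end{abstract}

\section{Introduction}
In a homogeneous magnetic field the boundary of a planar domain carries states
that travel in one direction only \cite{BP,FGW}. Between the two lowest Landau
levels there is a single such channel, and all that a deformation of the
boundary can do to it is to shift its phase. Buchendorfer and Graf \cite{BG}
constructed the scattering operator for a bent boundary and computed the phase
in the limit of large fields, where it retains nothing of the geometry but the
bending angle. We ask what it retains at a finite field. For a large class of
domains the answer is: everything.

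We first describe the setting. Let $\Omega\subset\RN^2$ be a connected open set
with Lipschitz boundary, oriented so that $\Omega$ lies to its left. Outside of
some disc, $\partial\Omega$ is to consist of two disjoint rays, an incoming one
($-$) and an outgoing one ($+$). Inside the disc it is arbitrary; in particular
$\Omega$ may have corners and holes. The opening angle of $\Omega$ at infinity
is written as $\pi-\theta$, and the bending angle $\theta$ is assumed to lie in
$[-\pi,\pi)$. By scaling we take the field to be of unit strength. The
Hamiltonian is
\[
H=(-i\nabla-A)^2,\qquad \partial_1A_2-\partial_2A_1=1\ \text{ on }\RN^2,
\]
on $L^2(\Omega)$ with Dirichlet boundary conditions.

A \emph{frame} at the end $\pm$ consists of positively oriented Euclidean
coordinates $(s,u)$, in which the ray is of the form $\{u=0,\ \pm s\ge
\mathrm{const}\}$, and of a gauge transformation which turns $A$ into $(-u,0)$.
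In a frame $H$ acts like the Hamiltonian of the half-plane $\Pi=\{u>0\}$,
\[
H_0=(-i\partial_s+u)^2-\partial_u^2,\qquad\text{with fibers}\quad
H_0(k)=-\partial_u^2+(k+u)^2 .
\]
The Dirichlet eigenvalue $E_n(k)$ of $H_0(k)$, $n\in\NN=\{0,1,\dots\}$, maps
$\RN$ onto $(2n+1,\infty)$, and $E_n'>0$ \cite{BP}. Let $k_n(E)$ be its inverse.
For $k,E\in\CN$ let $\chi(k,\cdot)$ be the solution on $\RN$ of
$(H_0(k)-E)\chi=0$ with $\chi(k,0)=0$, $\partial_u\chi(k,0)=1$, and set
\begin{equation}\label{modes}
e_k=e^{iks}\chi(k,u),\qquad \tilde e_k=e^{-iks}\chi(k,u).
\end{equation}
At an energy $E$ in the gap $(2N-1,2N+1)$ the edge states of unit current are
the $e_{k_n}$, $0\le n<N$. For $E$ outside of a discrete set there is a unique
solution of $(H-E)U=0$ which, up to a square integrable remainder, equals
$e_{k_m}$ along the incoming ray and a combination
$\sum_n\sigma_{nm}(E)e_{k_n}$ along the outgoing one. The $N\times N$ matrix
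$\sigma(E)$ is unitary and analytic throughout the gap. It is the scattering
matrix of \cite{BG}, see Remark~\ref{time}. In the first gap it is a number,
\[
\sigma_{00}(E)=e^{i\phi(E)},\qquad(1<E<3).
\]
A change of frames adds a term $c_0+c_1k_0(E)$ with real constants $c_0,c_1$ to
the \emph{scattering phase} $\phi$. We call two domains $\Omega_1,\Omega_2$
\emph{isophasal} if, for some choice of frames, their functions $\sigma_{00}$
agree on some nonempty open subinterval of $(1,3)$.

The first result holds for every bending angle. It says that the lowest channel
knows about all the others.

\begin{theorem}\label{thm1}
Let $\Omega_1,\Omega_2$ be isophasal, and let $\sigma^{(1)},\sigma^{(2)}$ be
their scattering matrices in the corresponding frames. Then there are unitary
diagonal matrices $D(E)$ such that one of the identities
\[
\sigma^{(2)}(E)=D(E)\,\sigma^{(1)}(E)\,D(E)^{-1},\qquad
\sigma^{(2)}(E)=D(E)\,\sigma^{(1)}(E)^t\,D(E)^{-1}
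\]
holds for all $E$ in all gaps.
\end{theorem}

Transposition is the effect of reflecting the domain. Apart from it, all
transition probabilities $|\sigma_{nm}(E)|^2$ are thus fixed by the phase at
energies where no transition can occur. Our main result is about the domain
itself.

\begin{theorem}\label{thm2}
Assume that each of the domains $\Omega_1,\Omega_2$ satisfies one of the
conditions
\begin{enumerate}
\item[(i)] it coincides with a half-plane outside of a disc;
\item[(ii)] its bending angle is negative.
\end{enumerate}
Then $\Omega_1$ and $\Omega_2$ are isophasal if and only if they are congruent,
i.e., related by a Euclidean motion and possibly a reflection.
\end{theorem}

\begin{remark}
Since the frames are free, the time delay $\phi'(E)$ suffices as data, even if
it is known only up to a multiple of $k_0'(E)$. The same proofs work with
$\sigma_{00}$ replaced by any one diagonal element $\sigma_{nn}$ on an interval
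of any gap in which that channel is open.
\end{remark}

\begin{remark}
We do not prove Theorem~\ref{thm2} for $\theta>0$, nor for $\theta=0$ with rays
on two different lines. We also claim no stability. The proof rests on analytic
continuation, and by \cite{BG} smooth domains with equal bending angles have
nearly equal phases at large fields.
\end{remark}

We close with some comments on earlier work. The scattering phase is the
counterpart of the eigenvalue counting function of a bounded domain, so that
Theorem~\ref{thm2} answers a version of Kac's question \cite{Kac}: one function
of one variable is to determine a curve. For drums the answer is negative in
general \cite{GWW}, and affirmative results concern special classes, such as
generic analytic domains with a symmetry \cite{Z} or ellipses of small
eccentricity \cite{HeZ}. For obstacles, the ball in $\RN^3$ is determined by its
resonances \cite{HaZ}. Uniqueness theorems for general waveguides use the
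scattering matrix of all channels. The closest one is \cite{IKL}, where the idea
of reaching evanescent channels by analytic continuation in the energy is
already present. For edge states we know of results on a Dirac model, in
linearized and small-data settings \cite{BWW}, and on translation invariant
magnetic fields \cite{CKS}.

What makes a single phase sufficient here is that the momenta of all edge
channels, propagating or evanescent, are branches of one function of $E$, whose
monodromy is very large. Monodromies of this kind are familiar from anharmonic
oscillators \cite{EG}. By continuation the phase yields the principal minors of
an infinite scattering matrix. That principal minors tend to determine a matrix
up to diagonal similarity and transposition is known from linear algebra
\cite{Lo}. The last step of the proof is Schiffer's argument from inverse
obstacle scattering \cite{LP}.

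Sect.~\ref{heur} illustrates the mechanism for weak deformations and is not
used later. Scattering states at complex energies are constructed in
Sect.~\ref{states}. Theorems~\ref{thm1} and \ref{thm2} are proved in
Sects.~\ref{matrix} and \ref{shape}. Two lemmas on the plane and the half-plane
are proved in the Appendix.

\section{Weak deformations and scattering phase}\label{heur}
This section is heuristic. As $k\to-\infty$ the edge state recedes into the bulk
and $E_n(k)-(2n+1)$ behaves like a multiple of $|k|^{2n+1}e^{-k^2}$. If $E$
circles the Landau level $2n+1$, then $k_n(E)^2$ changes by about $2\pi i$. The
propagating channel has become an evanescent one, while the channels
$0,\dots,n-1$ are unaffected. By combining such circuits one can turn the lowest
channel into any other, and also change the set of channels that count as
outgoing. Removing a channel from that set replaces the scattering matrix $T$ by
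a Schur complement. Hence the continuations of the one element $\sigma_{00}$ are
ratios of principal minors of $T$.

Consider now the boundary $u=\varepsilon f(s)$, with $f$ of compact support. To
first order in $\varepsilon$, the amplitude for scattering from momentum $q$ to
momentum $p$ is
\[
T(p,q)\approx\delta_{pq}-i\varepsilon\hat f(p-q).
\]
The minors of order two and three then provide
\[
\hat f(\xi)\hat f(-\xi),\qquad
\hat f(\xi)\hat f(\eta)\hat f(-\xi-\eta)+\hat f(-\xi)\hat f(-\eta)\hat f(\xi+\eta)
\]
at differences $\xi,\eta$ of channel momenta. The number of momenta of modulus
at most $r$ grows like $r^2$, whereas $\hat f$ is of exponential type. The two
expressions are therefore known for all $\xi,\eta$. They are the power spectrum
of $f$ and the symmetrized Fourier transform of its triple correlation, and they
determine $f$ up to translation and reflection. We shall follow this outline
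without expanding in the deformation.

\section{Existence and uniqueness of scattering states}\label{states}
Let $\cE=\CN\setminus(2\NN+1)$. For $E\in\cE$ and $k\in\CN$, the solution of
$(H_0(k)-E)\psi=0$ that decays as $u\to+\infty$ is a parabolic cylinder
function,
\[
\psi(k,u)=D_\nu(\sqrt2(k+u)),\qquad \nu=(E-1)/2 .
\]
We set $w(k)=\psi(k,0)$, call the zeros of $w$ \emph{roots}, and denote their
set by $Z(E)$. Because $w'(k)=\partial_u\psi(k,0)$, each root $p$ is simple and
$\psi(p,\cdot)=w'(p)\chi(p,\cdot)$. Thus $e_p$ and $\tilde e_p$ have Gaussian
decay as $u\to+\infty$. A set $O\subset Z(E)$ is \emph{admissible} if it differs
from
\[
O_0=\{p\in Z(E)\mid\Imag p>0\}
\]
by finitely many elements. For $n\in\NN$ let $\cR_n$ be the set of all
$(E,O,p_1,\dots,p_n)$ with $E\in\cE$, $O$ admissible, and $p_1,\dots,p_n\in O$
distinct.

\begin{lemma}\label{roots}
\begin{enumerate}
\item As $p\to\infty$ in $Z(E)$ we have $|\Imag p|\to\infty$ and
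$\Real p\to-\infty$. Every root can be continued analytically along every path
in $\cE$, and admissible sets then remain admissible. Hence $\cR_n$ is a
covering of $\cE$.
\item The Riemann surfaces $\cR_n$ are connected.
\item Let $F$ be holomorphic and of exponential type in a half-plane
$\pm\Imag k\ge c$. If $F$ vanishes at all but finitely many roots there, or is
$O(e^{-\delta|k|^2})$ in some open sector of it, $\delta>0$, then $F\equiv0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{decay}
The following holds uniformly for $E$ in compact subsets of $\cE$.
\begin{enumerate}
\item If $((-i\nabla-A)^2-E)U=0$ in a disc $B$ with center $x$ and large radius
$r$, then $|U(x)|\le Ce^{-r^2/5}\|U\|_{L^2(B)}$.
\item $\|(H_0(k)-E)^{-1}\|$ is bounded for bounded $\Imag k$ and large
$|\Real k|$.
\end{enumerate}
\end{lemma}

We use the following conventions. The pairing $\pair fg=\int fg$ is bilinear,
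and $H^t$ is the transpose, or complex conjugate, of $H$. Functions near an end
are written in the frame of that end. Solutions obey the Dirichlet condition in
the sense of being locally in $H^1_0$. A function $U$ has \emph{exponential
growth} if $e^{-M|x|}U\in L^2$ for some $M$, and is \emph{negligible} if
$e^{M|x|}U\in L^2$ for all $M$. By Caccioppoli's inequality, weighted bounds on
$U$ and $(H-E)U$ carry over to $(-i\nabla-A)U$. This will be used without
further mention when integrating by parts.

We begin with the {\it half-plane}. The kernel of $(H_0(k)-E)^{-1}$ is
\begin{equation}\label{kernel}
\chi(k,\min(u,u'))\,\psi(k,\max(u,u'))/w(k),
\end{equation}
and its residue at a root $p$ is $\chi(p,u)\chi(p,u')$. If there is no root on
the line $\Imag k=a$, then by Lemma~\ref{decay}
\[
G_af=\frac1{2\pi}\int_{\Imag k=a}e^{iks}(H_0(k)-E)^{-1}\hat f(k)\,\dm k,\qquad
\hat f(k)=\int e^{-iks}f\,\dm s,
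\]
is the inverse of $H_0-E$ on $e^{-as}L^2(\Pi)$. For negligible $f$ a shift of
the contour gives
\begin{equation}\label{shift}
G_af-G_bf=i\sum_{a<\Imag p<b}\pair{\tilde e_p}{f}e_p,\qquad(a<b).
\end{equation}
Therefore the operator
\begin{equation}\label{GO}
G^Of=G_af+i\sum_{p\in O,\ \Imag p<a}\pair{\tilde e_p}fe_p
-i\sum_{p\notin O,\ \Imag p>a}\pair{\tilde e_p}fe_p,
\end{equation}
in which the sums are finite, does not depend on $a$. It is a right inverse of
$H_0-E$ and is holomorphic on $\cR_0$.

Next we define {\it amplitudes} in $\Omega$. Let $\zeta_\pm$ be a smooth cutoff
with bounded derivatives, which is supported in a narrow cone
$\{\pm s\ge R,\ 0\le u\le\delta|s|\}$ along the ray $\pm$ and equals $1$ on a
smaller set of the same form. On $\supp\nabla\zeta_\pm$ both $u$ and the
distance to $\partial\Omega$ are at least $c|x|-C$. If $U$ has exponential
growth and $(H-E)U$ is negligible, we set
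\begin{equation}\label{ampl}
\alpha_p^\pm(U)=\pm i\pair{\tilde e_p}{(H-E)(\zeta_\pm U)},\qquad(p\in Z(E)).
\end{equation}
Integration by parts shows that this is independent of the cutoff. It also shows
that $\alpha^\pm_p(U)=0$ if $e^{as}\zeta_\pm U\in L^2$ for some $a$ with
$\pm(a-\Imag p)>0$. The differential equation for $\chi$ gives
\[
\int_0^\infty(p+q+2u)\chi(p,u)\chi(q,u)\,\dm u=\delta_{pq},\qquad(p,q\in Z(E)),
\]
and hence $\alpha_p^\pm(e_q)=\delta_{pq}$. Taking $a\gg0$, resp.\ $a\ll0$, in
\eqref{GO} we find, on $\Pi$,
\begin{equation}\label{out}
\alpha_p^+(G^Of)=i\pair{\tilde e_p}f\,1_{\{p\in O\}},\qquad
\alpha_p^-(G^Of)=-i\pair{\tilde e_p}f\,1_{\{p\notin O\}}.
\end{equation}
We call $U$ \emph{$O$-outgoing} if $\alpha_p^+(U)=0$ for $p\notin O$ and
$\alpha_p^-(U)=0$ for $p\in O$.

For the transposed equation we set
$\tilde\alpha_p^\pm(\tilde U)=\mp i\pair{e_p}{(H^t-E)(\zeta_\pm\tilde U)}$. A
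reflection of the plane takes $H^t$ on $\Omega$ to $H$ on the mirror image
$\Omega^*$, up to a gauge transformation. We carry the frames along, with $s$
replaced by $-s$. The two ends are then exchanged, $\tilde e_p$ becomes $e_p$,
and $\tilde\alpha^\pm_p$ becomes $\alpha_p^\mp$. For real $E$ we also have
\begin{equation}\label{conj}
\tilde\alpha_p^\pm(\bar U)=\overline{\alpha^\pm_{\bar p}(U)} .
\end{equation}

\begin{lemma}\label{green}
Let $U,\tilde U$ have exponential growth, and let $(H-E)U$ and
$(H^t-E)\tilde U$ have compact support.
\begin{enumerate}
\item For every $M$ there is an expansion, with finite sums,
\[
U=\sum_p\alpha_p^+(U)\zeta_+e_p+\sum_p\alpha_p^-(U)\zeta_-e_p+U_M,\qquad
e^{M|x|}U_M\in L^2.
\]
\item With $\alpha=\alpha(U)$ and $\tilde\alpha=\tilde\alpha(\tilde U)$,
\begin{equation}\label{gr}
\pair{\tilde U}{(H-E)U}-\pair U{(H^t-E)\tilde U}
=-i\sum_p\bigl(\alpha_p^+\tilde\alpha_p^+-\alpha_p^-\tilde\alpha_p^-\bigr),
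\end{equation}
where only finitely many terms are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{decay}, $(1-\zeta_+-\zeta_-)U$ and $g=(H-E)(\zeta_+U)$ are
negligible. For $a\ll0$ we have $\zeta_+U\in e^{-as}L^2(\Pi)$. Hence, by
\eqref{shift},
\[
\zeta_+U=G_ag=G_bg+\sum_{a<\Imag p<b}\alpha_p^+(U)e_p
\]
with $b$ as large as we please. On $\supp\zeta_+$ we have $s\ge c|x|-C$, and
$(1-\zeta_+)e_p$ is negligible there. The other end is treated in the same way.

2. The sum is finite, because $\alpha_p^\pm=0$ for $\pm\Imag p\ll0$ and
$\tilde\alpha_p^\pm=0$ for $\pm\Imag p\gg0$. Insert the expansion of $U$ on the
left side. For large $M$ the remainder contributes nothing. Since
$[H,\zeta]^t=-[H^t,\zeta]$, the term $\zeta_\pm e_p$ contributes
$-\pair{e_p}{(H^t-E)(\zeta_\pm\tilde U)}=\mp i\tilde\alpha_p^\pm$.
\end{proof}

\begin{proposition}\label{exist}
For $(E,O)$ outside of a discrete subset of $\cR_0$ the following holds for
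solutions of $(H-E)U=0$ of exponential growth.
\begin{enumerate}
\item The only $O$-outgoing solution is $U=0$.
\item For each $q\in O$ there is a unique solution $U_q^O$ with
$\alpha_p^-=\delta_{pq}$ for $p\in O$ and $\alpha_p^+=0$ for $p\notin O$. The
function
\[
T^O(p,q)=\alpha_p^+(U_q^O),\qquad(p,q\in O),
\]
is meromorphic on $\cR_1$ for $p=q$, and on $\cR_2$ for $p\ne q$.
\item The corresponding function for $\Omega^*$ is $T^O(q,p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a smooth partition of unity $\eta_++\eta_-+\eta_{\rm b}+\eta_0=1$ on
$\Omega$, and cutoffs $\zeta_i$ equal to $1$ near $\supp\eta_i$, all with
bounded derivatives, as follows. The functions $\eta_\pm,\zeta_\pm$ are end
cutoffs as above, $\zeta_0$ has bounded support, and $\zeta_{\rm b}$ is
supported where the distance to $\partial\Omega$ is at least $c(1+|x|)$.
Moreover, distant points $x\in\supp\nabla\zeta_i$ have distance at least $c|x|$
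from $\supp\eta_i$. Set
\[
Q=\sum_i\zeta_iG^{(i)}\eta_i ,
\]
where $G^{(\pm)}$ is $G^O$ in the frame $\pm$, $G^{(\rm b)}$ is the resolvent at
$E$ of the Landau Hamiltonian on $\RN^2$, and $G^{(0)}=(H-E_*)^{-1}$ with a
fixed $E_*\ll0$. Then $(H-E)Q=1+K$ with
\[
K=\sum_i[H,\zeta_i]G^{(i)}\eta_i+(E_*-E)\zeta_0G^{(0)}\eta_0 .
\]
Let $\mathcal X=e^{-\varepsilon|x|^2}L^2(\Omega)$ and $f\in\mathcal X$. For
$i\neq0$ the function $G^{(i)}\eta_if$ has exponential growth, locally uniformly
on $\cR_0$. It solves the homogeneous equation in a disc of radius $c|x|$ about
any distant $x\in\supp\nabla\zeta_i$. By Lemma~\ref{decay},
$\|e^{2\varepsilon|x|^2}Kf\|\le C\|f\|_{\mathcal X}$ for some $\varepsilon>0$
that depends on the cutoffs only. On bounded sets, Rellich's theorem makes
$G^{(i)}\eta_i$ compact into $L^2$, and then Caccioppoli's inequality makes it
compact into $H^1$ near $\supp\nabla\zeta_i$. So $K$ is a holomorphic family of
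compact operators on $\mathcal X$.

At the point $(E_*,O_0)$ all $G^{(i)}$ are resolvents on $L^2$, and
$\|K\|_{L^2\to L^2}=O(|E_*|^{-1/2})<1$. There $1+K$ is injective, and hence
invertible, on $\mathcal X$. Since $\cR_0$ is connected, $(1+K)^{-1}$ is
meromorphic on it by the analytic Fredholm theorem. Away from the poles,
$V=Q(1+K)^{-1}f$ solves $(H-E)V=f$ and has exponential growth. It is
$O$-outgoing by \eqref{out}, because only the term $i=\pm$ of $Q$ is present in
a sufficiently narrow cone along the ray $\pm$. We exclude the poles for both
$\Omega$ and $\Omega^*$.

1. Let $\tilde f\in C_0^\infty(\Omega)$. The construction for $\Omega^*$ yields
$\tilde V$ with $(H^t-E)\tilde V=\tilde f$, with $\tilde\alpha_p^-=0$ for
$p\notin O$, and with $\tilde\alpha_p^+=0$ for $p\in O$. If $U$ is
$O$-outgoing, \eqref{gr} gives $\pair U{\tilde f}=0$. Hence $U=0$.

2. For small $\varepsilon$ we have $[H,\zeta_-]e_q\in\mathcal X$. Take
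$U_q^O=\zeta_-e_q-Qg$ with $g=(1+K)^{-1}[H,\zeta_-]e_q$. By \eqref{out},
$T^O(p,q)=-i\pair{\tilde e_p}{\eta_+g}$, which is meromorphic. Uniqueness
follows from part 1.

3. Apply \eqref{gr} to $U_q^O$ and to the reflection of the solution $U_p^O$ of
$\Omega^*$.
\end{proof}

For $E$ in a gap and $O=\{p\mid\Imag p\ge0\}$, Lemma~\ref{green} shows that
$U^O_{k_m}$ is the solution described in the Introduction. Thus
\begin{equation}\label{sigma}
\sigma_{nm}(E)=T^O(k_n,k_m).
\end{equation}
This matrix is unitary by \eqref{gr} and \eqref{conj}. Being meromorphic and
bounded, it is analytic in the whole gap.

\begin{remark}\label{time}
Superpose the states $e^{-iEt}U^O_{k_m}$ with a smooth amplitude supported near
a non-exceptional energy. By the Riemann--Lebesgue lemma the square integrable
remainders do not contribute as $t\to\pm\infty$. Because $E_n'>0$, only the
incoming half-plane wave packet survives as $t\to-\infty$, and only the outgoing
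ones as $t\to+\infty$. Since $E_n'\|\chi\|^2=1$, the states $e_{k_n}$ are
normalized in energy, up to a common factor. So $\sigma(E)$ is the fiber of the
operator $W_+^*W_-$ of \cite{BG}, if the frames are given by the arc length and
the gauge used there.
\end{remark}

\section{The scattering matrix at all energies}\label{matrix}
Let $\Omega_1,\Omega_2$ be isophasal, and let $T_1,T_2$ be their functions from
Proposition~\ref{exist}. Call $E\in\cE$ \emph{regular} if the following two
conditions hold. First, Proposition~\ref{exist} applies at $(E,O)$ for all
admissible $O$, and for $\Omega_1$, $\Omega_2$, their mirror images and $\Pi$.
Second, those of the functions $T_i$ on $\cR_1$, $\cR_2$ which are not
identically zero have no zeros above $E$. All but countably many energies are
regular.

\begin{proposition}\label{similar}
We have $T_1^O(p,p)=T_2^O(p,p)\not\equiv0$ on $\cR_1$. After replacing
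$\Omega_1$ by $\Omega_1^*$ if necessary, one of the following holds.
\begin{enumerate}
\item[(a)] $T_1$ and $T_2$ vanish identically on $\cR_2$.
\item[(b)] For every regular $E$ none of the $T_i^O(p,q)$ vanishes, and there
are numbers $d_p\ne0$, $p\in Z(E)$, such that for all admissible $O$
\begin{equation}\label{sim}
T_2^O(p,q)=d_p\,T_1^O(p,q)\,d_q^{-1},\qquad(p,q\in O).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{sigma} the diagonal functions agree, and have modulus one, on an arc
in $\cR_1$. The first claim follows because $\cR_1$ is connected.

Consider either domain and distinct $q,r\in O$. The solution
$U_q^O-T^O(r,q)T^O(r,r)^{-1}U_r^O$ has $\alpha_r^+=0$, and so it has the
properties which characterize $U_q^{O\setminus r}$. Hence
\begin{equation}\label{schur}
T^{O\setminus r}(p,q)=T^O(p,q)-\frac{T^O(p,r)\,T^O(r,q)}{T^O(r,r)},
\qquad(p,q\in O\setminus r).
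\end{equation}
The case $p=q$ shows that the products $P^O(p,r)=T^O(p,r)T^O(r,p)$ are
determined by the diagonal functions. On $\cR_3$ consider
\[
X=T^O(p,q)T^O(q,r)T^O(r,p),\qquad Y=T^O(q,p)T^O(r,q)T^O(p,r).
\]
Then $XY=P^O(p,q)P^O(q,r)P^O(r,p)$, and \eqref{schur} gives
\[
P^{O\setminus r}(p,q)=P^O(p,q)-\frac{X+Y}{T^O(r,r)}
+\frac{P^O(p,r)P^O(q,r)}{T^O(r,r)^2}.
\]
So $P$, $XY$ and $X+Y$ are the same for the two domains, and therefore
\[
(X_2-X_1)(X_2-Y_1)=0 .
\]
As $\cR_3$ is connected, one of the two factors vanishes identically. Reflecting
$\Omega_1$ exchanges $X_1$ and $Y_1$, so we may assume that $X_2=X_1$.

Since $\cR_2$ is connected, $P\equiv0$ implies (a). If $P\not\equiv0$, no
$T_i^O(p,q)$ vanishes at a regular energy. The ratios
$g(p,q)=T_2^O(p,q)/T_1^O(p,q)$ then satisfy
\[
g(p,p)=1,\qquad g(p,q)g(q,p)=1,\qquad g(p,q)g(q,r)g(r,p)=1 .
\]
Hence $g(p,q)=d_p^O/d_q^O$, where $d^O$ is unique up to a factor. By
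\eqref{schur}, the restriction of $d^O$ to $O\setminus r$ is proportional to
$d^{O\setminus r}$. Comparing any two admissible sets through their union, we
see that the $d^O$ can be normalized so as to be restrictions of a single
function on $Z(E)$.
\end{proof}

\begin{proof} (Theorem~\ref{thm1})
In case (a) both scattering matrices are diagonal and equal. In case (b), let
$E$ be a regular energy in a gap. By \eqref{sigma} and \eqref{sim},
$\sigma^{(2)}=D\sigma^{(1)}D^{-1}$ with $D$ diagonal. Both matrices being
unitary, $D^*D$ commutes with $\sigma^{(1)}$. The latter has no vanishing entry,
so $D^*D$ is a scalar, which we may take to be $1$. The remaining energies
follow by continuity and by compactness of the group of unitary diagonal
matrices. If $\Omega_1$ had to be reflected, $\sigma^{(1)}$ is replaced by its
transpose.
\end{proof}

\section{The shape of the boundary}\label{shape}
We turn to Theorem~\ref{thm2}. Congruent domains are isophasal, because
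Euclidean motions carry frames to frames, and reflections preserve $\sigma_{00}$
by Proposition~\ref{exist}. For the converse we fix a regular energy
\[
E<1,
\]
which lies below the spectrum. There are then no real roots, and $Z(E)$ is
invariant under conjugation. The plan is to interpolate the numbers $d_p$ by an
entire function and to identify it as the symbol of a translation.

Let $\Omega$ satisfy (i) or (ii). From now on we use its outgoing frame in the
whole plane. Let $j$ be a smooth function with $j=0$ on $(-\infty,0]$ and $j=1$
on $[1,\infty)$. On $\Pi$ we set
\begin{equation}\label{wide}
\zeta=1-(1-j(s'-R))(1-j(u-R)),\qquad
s'=\begin{cases}|s|&\text{in case (i),}\\ s&\text{in case (ii),}\end{cases}
\end{equation}
and we set $\zeta=0$ on $\Omega\setminus\Pi$. For large $R$, which we take to be
the same for both domains, $\Omega$ contains the part of $\Pi$ where
$\zeta\neq0$. The gradient of $\zeta$ is supported in the half-strip
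$\{s\le R+1,\ 0\le u\le R+1\}$. Its support is bounded in case (i). In case (ii)
it recedes from $\partial\Omega$ at a linear rate.

For admissible $O$ and $q\in O$ let $f=[H,\zeta]U_q^O$. By Lemma~\ref{decay},
$e^{cs^2}f\in L^2$ for some $c>0$. Since $|\chi(k,u)|\le Ce^{C|k|}$ for bounded
$u$, the function
\[
\Phi_q^O(k)=i\pair{\tilde e_k}{f},\qquad(k\in\CN),
\]
is entire of order at most $2$, and of exponential type in $\Imag k\ge0$.

In case (i), the function $e_q$ of the incoming frame is a multiple $n_q$ of that
of the outgoing frame. In case (ii) we put $n_q=0$. We claim that
\begin{equation}\label{rep}
\zeta U_q^O=n_qe_q+G^Of\quad\text{on }\Pi,\qquad
T^O(p,q)=n_q\delta_{pq}+\Phi_q^O(p),\quad(p\in O).
\end{equation}
Indeed, as a function on $\Pi$, $\zeta U_q^O$ has the amplitudes
$\alpha_p^-=n_q\delta_{pq}$ for $p\in O$; in case (ii) this is because it is
negligible near the negative $s$-axis. By \eqref{out}, the difference of the two
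sides of the first equation is an $O$-outgoing solution of the homogeneous
equation in $\Pi$, and so it vanishes. The second equation follows from the
first and from \eqref{out}. Above the support of $f$, eq.~\eqref{kernel} gives
\begin{equation}\label{far}
\bigl((H_0(k)-E)^{-1}\hat f(k)\bigr)(u)=-i\,\frac{\psi(k,u)}{w(k)}\,\Phi_q^O(k),
\qquad(u>R+1).
\end{equation}
Thus $n_q$ and $\Phi_q^O$ determine $U_q^O$ for $u>R+1$.

A special role is played by the roots $q$ with $\Imag q<0$ and the sets
$O=O_0\cup\{q\}$. For these we write $U_q$, $\Phi_q$ and $t_q=T^O(q,q)\neq0$. By
Lemma~\ref{green},
\begin{equation}\label{L2}
U_q-t_q\zeta_+e_q\in L^2(\Omega).
\end{equation}
So $U_q$ describes an evanescent wave sent in from the end $+$.

\begin{lemma}\label{nozero}
Let $\kappa\in\CN\setminus Z(E)$. If $\Phi_q(\kappa)=0$ for all roots $q$ with
$\Imag q<0$, then $\Omega$ is a half-plane.
\end{lemma}

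The proof of the lemma is given after that of the theorem.

\begin{proof} (Theorem~\ref{thm2})
We apply Proposition~\ref{similar}. In case (a) all $\Phi_q^O$ vanish
identically, by \eqref{rep} and Lemma~\ref{roots}.3, and both domains are
half-planes by Lemma~\ref{nozero}. We may thus assume (b). Then neither domain
is a half-plane, and no $\Phi^O_q$ vanishes identically. A first index $1$ or
$2$ will refer to the domain.

1. \emph{Interpolation of $d_p$.} For any two pairs $(O,q)$ and $(O',q')$, the
function
\[
d_q\,\Phi^O_{2,q}\,\Phi^{O'}_{1,q'}-d_{q'}\,\Phi^{O'}_{2,q'}\,\Phi^O_{1,q}
\]
vanishes on $(O\cap O')\setminus\{q,q'\}$ by \eqref{sim} and \eqref{rep}. By
Lemma~\ref{roots}.3 it vanishes identically. There is therefore a meromorphic
function $d$, independent of $(O,q)$, with
\begin{equation}\label{d}
d_q\,\Phi_{2,q}^O(k)=d(k)\,\Phi_{1,q}^O(k).
\end{equation}
Given a root $p$, choose $O\ni p$ and $q\ne p$. Then \eqref{sim} and \eqref{rep}
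show that $d(p)=d_p$. At any other point, Lemma~\ref{nozero} for $\Omega_1$
excludes a pole of $d$, and the same lemma for $\Omega_2$ excludes a zero. So
$d$ is entire and has no zeros. Being a quotient of entire functions of order at
most $2$, it is the exponential of a polynomial of degree at most $2$. If the
degree were $2$, then $\Phi_{1,q}^O=d_q\Phi^O_{2,q}/d$ would have Gaussian decay
in some sector of the upper half-plane, contrary to Lemma~\ref{roots}.3. Hence
\[
d(k)=e^{\gamma+\beta k},\qquad(\beta,\gamma\in\CN).
\]

2. \emph{$\beta$ is imaginary.} Let $q,r$ be roots in the lower half-plane.
Apply \eqref{gr} and \eqref{conj} to $U_q$ and $\bar U_r$. The incoming end does
not contribute, since $\alpha_p^-$ vanishes on both solutions for $p\in O_0$. At
the outgoing end only $p=q$ and $p=\bar r$ contribute. For either domain we
obtain
\[
t_q\,\overline{T^{O_0\cup r}(\bar q,r)}+\bar t_r\,T^{O_0\cup q}(\bar r,q)=0 .
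\]
The numbers $t_q,t_r$ are the same for both domains. So \eqref{sim} implies
$|d_{\bar q}/d_r|=|d_{\bar r}/d_q|$. In other words,
$|d_qd_{\bar q}|=\exp(2\Real\gamma+2\Real\beta\Real q)$ does not depend on $q$.
Since $\Real q$ is unbounded, $\beta=is_0$ with $s_0\in\RN$.

3. \emph{The solutions agree.} Fix a root $q$ with $\Imag q<0$. At $k=q$,
eq.~\eqref{d} reads $\Phi_{2,q}(q)=\Phi_{1,q}(q)$. By \eqref{rep} and the
equality of the diagonal elements, $n_{2,q}=n_{1,q}$. Moreover
\[
\Phi_{2,q}(k)=e^{is_0(k-q)}\Phi_{1,q}(k).
\]
By \eqref{GO}, \eqref{rep} and \eqref{far} it follows that
\[
U_{2,q}(s,u)=e^{-is_0q}\,U_{1,q}(s+s_0,u),\qquad(u>R+1).
\]
We place the two domains in the same plane by identifying their outgoing frames,
and translate $\Omega_1$ by $-s_0$ along the $s$-axis. This preserves the gauge.
We then have nonzero solutions $V_1$ in $\Omega_1$ and $V_2$ in $\Omega_2$,
which agree for large $u$ and are square integrable outside of a cone along the
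outgoing ray, see \eqref{L2}.

4. \emph{The domains agree.} Let $\Omega'$ be the component of
$\Omega_1\cap\Omega_2$ which contains the points with large $u$. It also
contains the distant part of that cone. Solutions are real analytic, so
$V_1=V_2$ on $\Omega'$. They are continuous up to the Lipschitz boundaries,
where they vanish. Let $\Omega''=\Omega_1\setminus\overline{\Omega'}$. A point
of $\partial\Omega''$ lies on $\partial\Omega_1$, or else on
$\partial\Omega'\cap\Omega_1\subset\partial\Omega_2$. In both cases $V_1=0$
there. Hence $V_1$ belongs to the Dirichlet form domain on $\Omega''$, and
\[
E\|V_1\|^2_{L^2(\Omega'')}=\|(-i\nabla-A)V_1\|^2_{L^2(\Omega'')}
\ge\|V_1\|^2_{L^2(\Omega'')}.
\]
Since $E<1$, $V_1$ vanishes on the open set $\Omega''$, which by analyticity
must be empty. Thus $\Omega_1\subset\overline{\Omega_2}$, and by symmetry
$\overline{\Omega_1}=\overline{\Omega_2}$. A Lipschitz domain is the interior of
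its closure, so $\Omega_1=\Omega_2$.
\end{proof}

\begin{proof} (Lemma~\ref{nozero})
Let $F=[H^t,\zeta]\tilde e_\kappa=(H^t-E)(\zeta\tilde e_\kappa)$. The assumption
states that $\pair F{U_q}=0$ for all $q$. We shall solve $(H^t-E)V=F$ in
$\Omega$ and show that $V=0$ for large $u$.

The solution has the form $V=V_0+V_1$ with $V_1$ in the domain of $H^t$. In case
(i), $F$ has compact support and we take $V_0=0$. In case (ii) we have
$F=e^{-i\kappa s}F_0(u)$ for $s\le R$, with $F_0\in C_0^\infty(\RN)$. The
functions $\psi(\kappa,u)$ and $\psi(-\kappa,-u)$ are linearly independent,
because $\nu\notin\NN$. Hence
$(-\partial_u^2+(\kappa+u)^2-E)g=F_0$ has a solution on $\RN$ with Gaussian
decay at both ends. It satisfies
\[
g=c\,\psi(\kappa,u),\qquad(u>R+1),
\]
for some constant $c$. We take $V_0=\zeta_2e^{-i\kappa s}g(u)$, where $\zeta_2$
is a cutoff to a narrow cone in $\Omega$ about the distant part of the negative
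$s$-axis. In both cases $F-(H^t-E)V_0\in L^2$, and $V_1$ is obtained from it by
applying $(H^t-E)^{-1}$.

Let $\zeta_1$ be defined by \eqref{wide} with $R+2$ in place of $R$, so that
$\zeta_1F=0$. By \eqref{L2}, $W_q=\zeta_1e_q-U_q/t_q$ lies in the domain of $H$,
and $(H-E)W_q=[H,\zeta_1]e_q$. On $\supp\zeta_2$, $U_q$ is negligible and $e_q$
decays like $e^{-|\Imag q||s|}$. For large $-\Imag q$ we may therefore integrate
by parts and get
\[
0=\pair F{W_q}=\Psi(q),\qquad\text{where}\quad
\Psi(k)=\pair V{[H,\zeta_1]e_k}.
\]
The function $\Psi$ is holomorphic for $\Imag k<\min(0,\Imag\kappa)$, and of
exponential type in any smaller half-plane. By Lemma~\ref{roots}.3,
$\Psi\equiv0$.

We claim that $v=\zeta_1V\in L^2(\Pi)$. This is clear in case (i), and also if
$\Imag\kappa>0$. Otherwise, write $\Psi=\Psi_0+\Psi_1$ according to
$V=V_0+V_1$. The term $\Psi_1$ is holomorphic for $\Imag k<0$, and is
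$O(|\Imag k|^{-1/2})$ for bounded $k$ by the Schwarz inequality. Up to an entire
function, $\Psi_0(k)$ equals
\[
\frac{1}{i(k-\kappa)}\int g\,[-\partial_u^2,j(u-R-2)]\chi(k,u)\,\dm u .
\]
At $k=\kappa$ the integral is the Wronskian $g'\chi-g\chi'=-c\,w(\kappa)$. A
simple pole at $\kappa$ cannot be canceled by $\Psi_1$, and $w(\kappa)\ne0$. So
$c=0$ and $\zeta_1V_0=0$, which proves the claim.

Now $(H_0^t-E)v=h$, where $h=[H^t,\zeta_1]V\in L^2$ is supported in
$\{s\le R+3,\ u\le R+3\}$. We have $\pair{e_k}h=-\Psi(k)=0$ for $\Imag k<0$,
and hence, in the sense of the Fourier transform on $L^2$, for almost every real
$k$. By \eqref{kernel}, as in \eqref{far}, $V=v=0$ for $u>R+3$.

The function $\zeta\tilde e_\kappa-V$ solves the homogeneous equation in
$\Omega$ and vanishes on $\partial\Omega$. It equals $\tilde e_\kappa$ for large
$u$, and hence throughout $\Omega$. Therefore $\chi(\kappa,u)=0$ at every point
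of $\partial\Omega$. The zeros of $\chi(\kappa,\cdot)$ are isolated, so each
component of $\partial\Omega$ is a line parallel to the $s$-axis. As there are
only two rays at infinity, $\Omega=\Pi$.
\end{proof}

Conditions (i) and (ii) were used to construct $\Phi_q^O$ from a source confined
to a strip and decaying along it. For $\theta>0$ the strip is not available, and
$\tilde e_k$ grows like $e^{u^2/2}$ unless $k$ is a root. This is the obstacle
to extending the proof.

\section{Appendix}
We shall use the standard asymptotics of $D_\nu$ \cite[Ch.~16]{WW}, which are
uniform for $\nu$ in compact subsets of $\CN$. First,
$D_\nu(z)=z^\nu e^{-z^2/4}(1+O(z^{-2}))$ for $|\arg z|\le5\pi/8$. In particular
there are no large zeros in that sector. Second, with
\[
\lambda=y^2/2-(2\nu+1)\log y,
\]
we have for $-3\pi/8\le\pm\arg y\le\pi/8$
\begin{equation}\label{asym}
D_\nu(-y)=y^\nu e^{-y^2/4}\Bigl[e^{\pm i\pi\nu}(1+O(y^{-2}))
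+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,e^{\lambda}(1+O(y^{-2}))\Bigr].
\end{equation}

\subsection{Gaussian decay}
\begin{proof} (Lemma~\ref{decay})
1. In the symmetric gauge centered at $x$ the operator commutes with rotations.
The mean of $U$ over the circle of radius $\rho$ is therefore the regular radial
solution
\[
U(x)\,e^{-\rho^2/4}\,{}_1F_1(-\nu;1;\rho^2/2).
\]
Here ${}_1F_1(-\nu;1;t)\sim e^tt^{-\nu-1}/\Gamma(-\nu)$ as $t\to\infty$, and
$1/\Gamma(-\nu)\ne0$. Integrate the modulus over $r-1<\rho<r$ and use the
Schwarz inequality.

2. Since $H_0(k)$ has compact resolvent, a lower bound on $H_0(k)-E$ suffices.
Suppose that $\|v\|=1$ and $(H_0(k)-E)v\to0$ along a sequence with
$k=\xi+ia$, $|\xi|\to\infty$, and with $a$ and $E$ convergent. The real part of
the quadratic form shows that $\|v'\|^2+\|(u+\xi)v\|^2$ stays bounded. Hence
$\xi\to-\infty$, and a subsequence of the translates $v(x-\xi)$ converges in
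$L^2(\RN)$ to a normalized solution of $-v''+(x+ia)^2v=Ev$. This is a multiple
of $D_\nu(\sqrt2(x+ia))$, which by \eqref{asym} grows as $x\to-\infty$. We have
reached a contradiction.
\end{proof}

\subsection{Monodromy of the roots}
\begin{proof} (Lemma~\ref{roots})
Put $y=-\sqrt2k$. All large roots lie in the sector $|\arg y|<3\pi/8$. On its
distant part $y\mapsto\lambda$ is injective, and the image contains all large
$\lambda$ with $|\arg\lambda|\le5\pi/8$. Let
\[
c_\pm(\nu)=-e^{\pm i\pi\nu}\,\Gamma(-\nu)/\sqrt{2\pi}.
\]
These functions have no zeros, and have simple poles at $\nu\in\NN$. If
$\Lambda$ is a value of $\log c_\pm(\nu)$, the bracket in \eqref{asym} equals
\begin{equation}\label{br}
e^{\pm i\pi\nu}\bigl[1-e^{\lambda-\Lambda}
+O(y^{-2})(1+|e^{\lambda-\Lambda}|)\bigr].
\end{equation}
So every large root lies in a disc $|\lambda-\Lambda|<1/2$ about some such
value. By Rouch\'e's theorem, each such disc that lies far out in the sector of
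validity contains exactly one root. We use this labeling in two situations.

(A) Let $\nu$ vary in a compact set disjoint from $\NN$. The large roots with
$\pm\Imag p>0$ are then labeled bijectively by the values $\Lambda$ of
$\log c_\pm(\nu)$ with $\mp\Imag\Lambda$ large. They satisfy
\begin{equation}\label{large}
p^2=\mp2\pi im+O(\log m),\qquad\arg p\to\pm3\pi/4,\qquad(m\to\infty).
\end{equation}

(B) Let $|\nu-n|=\varepsilon$, with $n\in\NN$ and $\varepsilon$ small. The
Hermite function $D_n$ has exactly $n$ zeros. By Hurwitz's theorem, the roots
other than $k_0(E),\dots,k_{n-1}(E)$ are uniformly large as $\varepsilon\to0$.
For both signs, $e^{\pm i\pi\nu}=(-1)^n+O(\varepsilon)$ and
\[
c_\pm(\nu)=\frac{1+O(\varepsilon)}{\sqrt{2\pi}\,n!\,(\nu-n)} .
\]
Hence all these other roots are labeled bijectively by all the values of
$-\log(\sqrt{2\pi}\,n!\,(\nu-n))$. When $\nu$ runs once around the circle, the
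labels are shifted by $2\pi i$. So $k_0,\dots,k_{n-1}$ are fixed, and the
remaining roots are permuted in a single infinite cycle.

1. Roots are simple and thus locally holomorphic in $E$. Along a path in $\cE$,
the label (A) of a large root follows a continuous branch of $\log c_\pm$, and
so changes by a bounded amount. Therefore no root escapes to infinity, and all
but finitely many roots stay in their half-plane. The remaining assertion is
contained in \eqref{large}.

2. Fix a base point with $\Imag E>0$, and let $\mathcal G$ be the group of
permutations of $Z=Z(E)$ induced by loops in $\cE$. Continuation of the $k_n$
through the upper half-plane defines distinct elements $k_0,k_1,\dots$ of $Z$.
Let $\gamma_n\in\mathcal G$ be induced by the loop that runs in the upper
half-plane to a small circle about $2n+1$, around it, and back. By (B),
$\gamma_n$ fixes $k_0,\dots,k_{n-1}$, and its powers act transitively on the
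rest. By induction, $\mathcal G$ maps any $n$ distinct roots to
$(k_0,\dots,k_{n-1})$. Consequently every bijection between two finite subsets
of $Z$ is the restriction of an element of $\mathcal G$.

The element $g=\gamma_0\gamma_1^{-1}$ is not the identity, since $\gamma_1$
fixes $k_0$ and $\gamma_0$ does not. Along its loop $\log c_\pm$ returns to its
initial value, so by (A) it moves only finitely many roots. If $\tau$ is any
permutation of finite support, some $h\in\mathcal G$ agrees with $\tau$ on the
support of $g$, and $\tau g\tau^{-1}=hgh^{-1}\in\mathcal G$. A nontrivial normal
subgroup of a symmetric group of degree at least $5$ contains the alternating
group. Hence $\mathcal G$ contains all even permutations of finite support.

Define the index of an admissible set as $|O\setminus O_0|-|O_0\setminus O|$.
Two configurations $(O,p_1,\dots,p_n)$ of equal index are related by a
permutation of finite support. It can be made even by composing it with a
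transposition of two further elements of $O$. It remains to change the index.
Real roots occur only for real $E$. There is none for $E<1$. For $1<E<3$ there
is just $k_0$, and $\Imag k_0$ has the sign of $\Imag E$ nearby, because
$k_0'>0$. So the loop which crosses $(1,3)$ downwards and $(-\infty,1)$ upwards
adds exactly one element to $O_0$. It then raises the index of every admissible
set by one. Thus $\mathcal G$ acts transitively on the fiber of $\cR_n$.

3. After a shift and a reflection, the half-plane is $\Imag k\ge0$. Suppose
$F\not\equiv0$, and let $z$ run over its zeros. Carleman's formula
\cite[\S3.7]{Ti} and the bound $\log|F(k)|\le C(1+|k|)$ on the real axis give
\[
\sum_{1<|z|<r}\Bigl(\frac1{|z|}-\frac{|z|}{r^2}\Bigr)\sin\arg z
-\frac1{\pi r}\int_0^\pi\log|F(re^{i\varphi})|\sin\varphi\,\dm\varphi
\le C\log r .
\]
Each of the two terms on the left is bounded below. Under the first hypothesis
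the sum is at least $cr$, by \eqref{large}. Under the second hypothesis the
integral term is at least $cr-C$. Either is a contradiction for large $r$.
\end{proof}

\end{document}
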